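\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Indistinguishability of the Foils\\ of the Directed Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed spanning forest links each point of a Poisson process in $\R^d$
to the nearest point with a larger first coordinate. Its foils, or level-sets,
are the generations of this forest. It is shown that, for all $d\ge2$, the foils
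are indistinguishable: a translation invariant property holds almost surely for
all of them or for none. The same is therefore true of the connected components.
This solves a problem of Baccelli and Khezeli. The result holds for every norm
and every proper open convex cone of directions. It is derived from a zero-one
law which needs no translation invariance, and which also covers finite
collections of foils taken in distinct components.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{directed spanning forest} (DSF) is the graph obtained by giving each
point $x$ of a homogeneous Poisson process in $\R^d$ a parent $F(x)$, namely the
nearest point whose first coordinate exceeds that of $x$. The map $F$ is also
called the \emph{directional point-map}. Two points $x$ and $y$ lie in the same
\emph{foil}, or \emph{level-set}, if $F^n(x)=F^n(y)$ for some $n$.

The foils are \emph{indistinguishable} if no measurable, translation invariant
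property separates some of them from the others. The property may depend on the
whole point process. Baccelli and Khezeli ask whether the connected components
and the foils of the DSF are indistinguishable \cite[Problem 11.8]{BK}.

Both questions are answered positively here, in every dimension $d\ge2$
(Theorem~\ref{thm:indist}). The Euclidean distance may be replaced by any cost
comparable to a norm with negligible level sets, and the half-space by any proper
open convex cone. No symmetry is required. A second result
(Theorem~\ref{thm:zeroone}) drops translation invariance. It states that a property
of $k$ foils which is insensitive to finite changes holds almost surely for all
$k$-tuples of foils in distinct components, or for none.

Indistinguishability was introduced by Lyons and Schramm \cite{LS} for percolation
clusters. It was proved for uniform spanning forests by Hutchcroft and Nachmias
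\cite{HN} and, for free forests which differ from the wired ones, by Tim\'ar
\cite{Ti}. Theorem~\ref{thm:zeroone} is modelled on the zero-one laws for
collections of trees of the uniform spanning forest in \cite{BKPS,Hu}.
Foils were introduced and classified by Baccelli and Haji-Mirsadeghi \cite{BH}.
The closest work is \cite{BK}, which proves indistinguishability of components and
foils for several models whose ancestral lines are Markov chains, including the
strip point-map. The plan of passing from invariant properties to asymptotic ones,
and from these to the ancestral line, is that of \cite{BK}.

The ancestral lines of the DSF are not Markov chains, since each step reveals an
empty region which constrains the later steps. The model is due to Baccelli and
Bordenave \cite{BB}. Coupier and Tran \cite{CT} proved that the planar DSF is a
tree with no bi-infinite path. Coupier, Saha, Sarkar and Tran \cite{CSST} built
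renewal times in the plane by controlling the height of the revealed region.
Garcia-Sanchez \cite{GS} treated higher dimensions for the $\ell^1$, $\ell^2$ and
$\ell^\infty$ norms, and showed that the forest is a tree for $d=3$ and has
infinitely many components for $d\ge4$.

The height of the revealed region is also the quantity controlled below. This is
done by a packing bound, which applies to all the costs considered and leads to an
exact coupling of ancestral lines. The other main ingredient is that the regions
revealed by two lines which never merge overlap in a set of mean volume at most one.

Section~\ref{sec:greedy} describes the models and their behavior under finite
perturbations. Section~\ref{sec:line} constructs the coupling.
Section~\ref{sec:card} shows that all foils are infinite, and
Section~\ref{sec:several} compares disjoint lines with independent ones.
The two main theorems are stated and proved in Section~\ref{sec:main}.
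The standard facts on Poisson processes which are needed are recalled in the appendix.

\section{Greedy Point-Shifts}
\label{sec:greedy}

Throughout, $d\ge2$. The Euclidean norm is $\|\cdot\|$, open balls are written
$B(x,r)$, Lebesgue measure is $|\cdot|$ and cardinality is $\#$.
A \emph{configuration} is a locally finite subset of $\R^d$, and $\Phi$ is a
Poisson process of intensity one.

\subsection{Definition and Examples}

Fix a non-empty open convex cone $C\ne\R^d$ with apex $0$. Then $C+C\subset C$, and
there is a linear form $h$ of norm one, the \emph{height}, which is positive on $C$.
Fix also a Borel \emph{cost} $\psi:C\to(0,\infty)$ whose level sets have measure
zero and such that, for some $\kappa<\infty$,
\begin{equation}\label{eq:cost}
\|z\|\le\psi(z)\le\kappa\|z\|,\qquad z\in C.
\end{equation}
Let $S(r)=\{z\in C:\psi(z)<r\}$, so that
$C\cap B(0,r/\kappa)\subset S(r)\subset B(0,r)$.

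\begin{defi}
A configuration $\phi$ is \emph{generic} if, for all $x\in\phi$, the set
$\phi\cap(x+C)$ is infinite and $y\mapsto\psi(y-x)$ is injective on it.
The \emph{parent} $F_\phi(x)$ is then the point of this set which minimizes
$\psi(y-x)$. The map $F$ is the \emph{greedy point-shift} associated with $(C,\psi)$.
\end{defi}

By the Mecke formula \eqref{eq:mecke}, $\Phi$ is almost surely generic.
Multiplying $\psi$ by a constant does not change $F$, so $\psi$ may be any norm.
The DSF is the case of a half-space and the Euclidean norm. An orthant gives the
stationary version of the minimal directed spanning tree \cite{BR}. Planar sectors,
with the cost given by the norm or by the projection on the axis of the sector, give
navigations of the kind studied in \cite{BM}.

\subsection{Foils and Finite Perturbations}

Let $\phi$ be generic and $x\in\phi$. The \emph{ancestral line} of $x$ is the sequence
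$(F^n_\phi(x))_{n\ge0}$. The height increases strictly along it. The
\emph{descendants} of $x$ are the points whose ancestral lines contain $x$,
including $x$ itself. Two points are in the same \emph{component} if their lines
meet. Let
\[
L_n(\phi,x)=\{y\in\phi:F^n_\phi(y)=F^n_\phi(x)\}.
\]
These sets increase with $n$, and their union $L(\phi,x)$ is the \emph{foil} of $x$.

\begin{defi}
A configuration is \emph{regular} if it is generic, each of its points has finitely
many descendants, and each of its foils is infinite.
\end{defi}

\begin{lem}\label{lem:perturb}
Let $\phi,\phi'$ be regular, with $\phi\sd\phi'$ finite. For $x\in\phi$ and
$x'\in\phi'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F^n_\phi(x)=F^n_{\phi'}(x')$ for all large $n$;
\item[(b)] $L(\phi,x)\sd L(\phi',x')$ is finite.
\end{enumerate}
When they hold, one finite set contains $L_n(\phi,x)\sd L_n(\phi',x')$ for all large $n$.
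\end{lem}

\begin{proof}
Let $U$ be the finite set of all descendants, in $\phi$ or in $\phi'$, of the points
of $\phi\sd\phi'$. A point $y\in(\phi\cup\phi')\setminus U$ belongs to both
configurations, and so do $F_\phi(y)$ and $F_{\phi'}(y)$. By uniqueness of the
minimizer these two parents coincide. The common parent is outside $U$, since $y$ is.
By induction, $y$ has the same ancestral line in $\phi$ and $\phi'$.

Under (a), it follows that $L_n(\phi,x)\sd L_n(\phi',x')\subset U$ for all large $n$.
This gives (b) and the last assertion. Under (b), the two foils are infinite, so they
share a point $y\notin U$. For large $n$, both $F^n_\phi(x)$ and $F^n_{\phi'}(x')$
are then equal to the $n$-th ancestor of $y$.
\end{proof}

\section{Ancestral Lines}
\label{sec:line}

\subsection{Finite-Dimensional Distributions}

A \emph{path} is a finite or infinite sequence $\gamma=(x_0,x_1,\ldots)$ with
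increments in $C$. Its \emph{history} is
\[
H(\gamma)=\bigcup_{j\ge1}\bigl(x_{j-1}+S(\psi(x_j-x_{j-1}))\bigr).
\]
A path of points of a generic configuration follows the ancestral line of $x_0$ if
and only if the configuration has no point in its history.

For a family $\gamma=(\gamma^1,\ldots,\gamma^k)$ of paths, let
$H(\gamma)=\bigcup_iH(\gamma^i)$. The letter $\gamma$ also denotes the set of all
points of these paths. The family is \emph{admissible} if its paths are pairwise
disjoint and $\gamma\cap H(\gamma)=\emptyset$. For a configuration $\phi$, let
\[
\Xi(\gamma,\phi)=\gamma\cup(\phi\setminus H(\gamma)).
\]

For a tuple $\bx=(x^1,\ldots,x^k)$ of distinct points, let
$\Phi_\bx=\Phi\cup\{x^1,\ldots,x^k\}$. Only tuples for which $\Phi_\bx$ is almost
surely generic are considered. By Lemma~\ref{lem:null}, this includes almost every
tuple, and every single point. Let $\Gamma=(\Gamma^1,\ldots,\Gamma^k)$ be the family
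of ancestral lines of the $x^i$ in $\Phi_\bx$. Let $\Gamma_n$ be its truncation after
$n$ steps, and let $D_n$ be the event that the truncated lines are pairwise disjoint.

\begin{lem}\label{lem:fdd}
For all measurable $f\ge0$,
\[
\e[f(\Gamma_n,\Phi_\bx);D_n]
=\int\ind\{\gamma\text{ admissible}\}\,e^{-|H(\gamma)|}\,
\e[f(\gamma,\Xi(\gamma,\Phi))]\,d\gamma ,
\]
where $d\gamma$ is Lebesgue measure on families of $n$-step paths started at $\bx$.
\end{lem}

\begin{proof}
On $D_n$, the $kn$ points of $\Gamma_n$ other than the starting points are distinct
points of $\Phi$. By the Mecke formula, the left side is the integral over $\gamma$ of
\[
\e\bigl[f(\gamma,\gamma\cup\Phi);\ \text{each $\gamma^i$ follows an ancestral line
of }\gamma\cup\Phi\bigr].
\]
For almost every $\gamma$, the configuration $\gamma\cup\Phi$ is almost surely generic.
The event above then says that $\gamma$ is admissible and that
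$\Phi\cap H(\gamma)=\emptyset$. The last condition has probability $e^{-|H(\gamma)|}$
and is independent of $\Phi\setminus H(\gamma)$.
\end{proof}

In the rest of this section $k=1$. Write $\Gamma=(X_0,X_1,\ldots)$ and
\[
Z_n=X_n-X_{n-1},\quad R_n=\psi(Z_n),\quad H_n=H(\Gamma_n),\quad A_n=(H_n-X_n)\cap C.
\]
By Lemma~\ref{lem:fdd}, the conditional density of $Z_{n+1}$ given $\Gamma_n$ is
\begin{equation}\label{eq:density}
\ind\{z\in C\setminus A_n\}\exp\bigl(-|S(\psi(z))\setminus A_n|\bigr).
\end{equation}
Since $X_{n+1}+C\subset X_n+C$,
\begin{equation}\label{eq:update}
A_{n+1}=\bigl((A_n\cup S(R_{n+1}))-Z_{n+1}\bigr)\cap C.
\end{equation}
Hence the law of the future increments depends on the past only through $A_n$.

Lemma~\ref{lem:fdd} also gives $\p[R_{n+1}\ge r\mid\Gamma_n]=e^{-v(r)}$, where
$v(r)=|S(r)\setminus A_n|$ is continuous and grows from $0$ to $\infty$. Therefore
$|H_{n+1}|-|H_n|=v(R_{n+1})$ is exponential with mean one and independent of
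$\Gamma_n$. In particular,
\begin{equation}\label{eq:volume}
|H_n|/n\to1\quad\text{almost surely.}
\end{equation}

\subsection{The Height of the History}

Define the \emph{overhang} by $O_0=0$ and
\[
O_n=\max(O_{n-1},R_n)-h(Z_n).
\]
By \eqref{eq:update} and induction,
\begin{equation}\label{eq:overhang}
A_n\subset\{h<O_n\}.
\end{equation}

\begin{prop}\label{prop:height}
There is a constant $M\in(0,\infty)$, depending only on $(C,\psi)$ and $h$, such that
almost surely $\liminf_nh(X_n)/n>0$ and the set $\{n:O_n\le M\}$ has lower density
at least $2/3$.
\end{prop}

\begin{proof}
The first step is a packing bound, of a kind familiar from nearest neighbor tours
\cite{RSL}. Fix $t>0$. Suppose that $j<l\le n$ and that $R_j,R_l>t$. The point $X_{l-1}$
belongs to $X_{j-1}+C$, so its cost from $X_{j-1}$ is at least $R_j$. By \eqref{eq:cost},
$\|X_{l-1}-X_{j-1}\|>t/\kappa$. Thus the sets
\[
X_{j-1}+\bigl(C\cap B(0,t/(2\kappa))\bigr),\qquad j\le n,\ R_j>t,
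\]
are disjoint subsets of $H_n$. With $K=(2\kappa)^d/|C\cap B(0,1)|$, this gives
\begin{equation}\label{eq:packing}
\#\{j\le n:R_j>t\}\le Kt^{-d}|H_n|.
\end{equation}
Integrating over $t>s$ gives, for all $s>0$,
\begin{equation}\label{eq:excess}
\sum_{j\le n}(R_j-s)^+\le\frac{Ks^{1-d}}{d-1}\,|H_n|.
\end{equation}

Choose $t$ with $Kt^{-d}\le1/10$. Then choose $\delta>0$ such that the set
$\{z:\|z\|\le t,\ 0<h(z)\le\delta\}$ has measure at most $1/10$. The density
\eqref{eq:density} is at most one, so
\[
\p[R_{n+1}\le t,\ h(Z_{n+1})\le\delta\mid\Gamma_n]\le1/10.
\]
The strong law for bounded martingale differences, together with \eqref{eq:volume} and
\eqref{eq:packing}, shows that $\{n:h(Z_n)\le\delta\}$ has upper density at most $1/5$.
Hence $\liminf_n h(X_n)/n\ge4\delta/5$.

Now choose $s$ with $Ks^{1-d}/(d-1)\le\delta/10$, and let $W_n=(O_n-s)^+$. Then
\begin{align*}
W_n&\le\bigl(W_{n-1}+(R_n-s)^+-h(Z_n)\bigr)^+\\
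&\le W_{n-1}+(R_n-s)^+-\delta\,\ind\{W_{n-1}>\delta,\ h(Z_n)>\delta\}.
\end{align*}
Sum these inequalities and use $W_n\ge0$, \eqref{eq:volume} and \eqref{eq:excess}.
The set of $n$ with $W_{n-1}>\delta$ and $h(Z_n)>\delta$ has upper density at most
$1/10$. So $\{n:W_n>\delta\}$ has upper density at most $3/10$, and one can take
$M=s+\delta$.
\end{proof}

\subsection{Exact Coupling}

\begin{prop}\label{prop:coupling}
Let $x,x'\in\R^d$ and $m\ge0$. The ancestral line $(X_n)$ of $x$ in $\Phi_x$ and the
ancestral line $(X'_n)$ of $x'$ in $\Phi_{x'}$ can be coupled so that their first $m$
steps are independent and, almost surely, $X_n=X'_n$ for all large $n$.
\end{prop}

\begin{proof}
Choose a closed ball $Q\subset C\cap\{h>M\}$ of radius $\rho>0$, and let
$M_1=\sup_Q\psi$. Note that $M_1>M$. Choose a closed ball $Q^*\subset C\cap\{h>M_1\}$ of
positive radius, and let $M_2=\sup_{Q^*}\psi$.

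If $O_n\le M$ and $Z_{n+1}\in Q$, then $O_{n+1}\le M_1$. By \eqref{eq:density},
\eqref{eq:update} and \eqref{eq:overhang}, two facts hold when $O_n\le M$:
\begin{itemize}
\item the conditional density of $(Z_{n+1},Z_{n+2})$ is at least
$c=e^{-|S(M_1)|-|S(M_2)|}$ on $Q\times Q^*$;
\item if $(Z_{n+1},Z_{n+2})\in Q\times Q^*$, then $A_{n+2}=(S(R_{n+2})-Z_{n+2})\cap C$,
which depends on $Z_{n+2}$ only.
\end{itemize}

Let $Q_0$ be the ball of radius $\rho/2$ concentric with $Q$, and let
$\varepsilon=c|Q_0||Q^*|\in(0,1)$. Let $(Z,Z^*)$ be uniform on $Q_0\times Q^*$, and let
$\beta$ be an independent fair $\{0,1\}$-valued variable. For $\|u\|\le\rho/2$, let
$\mu_u$ be the law of $(Z+\beta u,Z^*)$. By the first fact, when $O_n\le M$ the
conditional law of the next two increments is $\varepsilon\mu_u+(1-\varepsilon)\nu$,
where the \emph{residual law} $\nu$ depends only on $A_n$ and $u$.

A \emph{$u$-trial} is the following two-step move, available when $O_n\le M$ and
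$O'_n\le M$. With probability $\varepsilon$ it succeeds, and the two lines receive the
increments
\[
(Z+\beta u,Z^*)\qquad\text{and}\qquad(Z+(1-\beta)u,Z^*),
\]
where $Z,Z^*,\beta$ are drawn afresh. Otherwise each line receives two increments from
its residual law. These are taken equal if $A_n=A'_n$, and independent if not.
After a success, $A_{n+2}=A'_{n+2}$ by the second fact, and $X-X'$ has changed by
$(2\beta-1)u$.

Run the lines independently for $m$ steps, and then proceed in three stages.
\begin{enumerate}
\item Perform a $0$-trial whenever one is available, and otherwise take one independent
step in each line. Stop after the first success. At that time $A=A'$. Write the current
difference $X-X'$ as $Nu$, with $N\ge1$ an integer and $\|u\|\le\rho/2$.
\item Until $X=X'$ at the end of a move, perform a $u$-trial whenever one is available,
and otherwise give both lines the same increment. The equality $A=A'$ holds after every move.
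\item Give both lines the same increments forever.
\end{enumerate}
In every move, each line has the correct conditional law given the joint past. Both
marginals are therefore correct. By Proposition~\ref{prop:height}, the times at which
both overhangs are at most $M$ have lower density at least $1/3$. If one of the first two
stages lasted forever, it would contain infinitely many trials, and hence infinitely many
successes.

So the first stage ends. The second is an Ornstein--Mineka coupling (see \cite{Li}). If
$u\neq0$, the difference observed at the successes is $u$ times a simple symmetric random
walk on $\Z$ started from $N$. This walk reaches $0$, so the second stage ends too.
\end{proof}

\section{Cardinality of the Foils}
\label{sec:card}

As in \cite{BH}, a point of $\phi$ is called \emph{primeval} if it belongs to
$F^n_\phi(\phi)$ for all $n$. The following is part of the cardinality classification
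of point-shifts.

\begin{thm}[Baccelli and Haji-Mirsadeghi \cite{BH}]\label{thm:class}
Consider a measurable, translation covariant point-shift on a stationary point process of
finite intensity. Almost surely, every point has finitely many children and every infinite
component is of one of two classes:
\begin{description}
\item[Class $\mathcal I/\mathcal F$:] its foils are finite, and its primeval points form
a single bi-infinite path;
\item[Class $\mathcal I/\mathcal I$:] its foils are infinite, and it has no primeval point.
\end{description}
\end{thm}

The first class is excluded by merging two bi-infinite paths through a local modification.
Arguments of this type appear in \cite{CT} for the planar DSF and in \cite{HPPS} for a cone
model. For greedy point-shifts, deleting points is enough.

\begin{prop}\label{prop:regular}
$\Phi$ is almost surely regular.
\end{prop}

\begin{proof}
All components are infinite, since the height increases along ancestral lines. By
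Theorem~\ref{thm:class}, it suffices to show that the set $\Pi$ of primeval points is
almost surely empty.

Suppose it is not. As a translation covariant factor of $\Phi$, the set $\Pi$ is then an
ergodic point process of positive intensity. By the spatial ergodic theorem
\cite[Section 12.2]{DVJ}, almost surely $\Pi$ has a point $x\in-C$, and
$\#(\Pi\cap C\cap B(0,t))$ grows like a positive multiple of $t^d$. Note that $C\subset x+C$.
By Proposition~\ref{prop:height} and the Mecke formula, $x$ has only $O(t)$ ancestors in
$B(0,t)$. Since $d\ge2$, some point of $\Pi\cap(x+C)$ is not an ancestor of $x$. Let $y$ be
the one of least cost from $x$.

The point $y$ is higher than $x$ and is not an ancestor of $x$. So it is not on the
bi-infinite path through $x$, and the bi-infinite paths through $x$ and $y$ are disjoint. Let
\[
J=\Phi\cap\bigl(x+S(\psi(y-x))\bigr).
\]
This set is finite. By the choice of $y$, its primeval points are ancestors of $x$, so it
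misses the bi-infinite path through $y$. Its points are higher than $x$, so it also misses
the descendants of $x$.

In $\Phi\setminus J$, every edge with both ends outside $J$ is preserved, and the parent of
$x$ is $y$. Hence $y$ has two distinct primeval children in $\Phi\setminus J$. By
Theorem~\ref{thm:class}, almost surely no point of $\Phi$ has two such children. By
Lemma~\ref{lem:null}, the same holds simultaneously for all configurations obtained from
$\Phi$ by deleting finitely many points. This is a contradiction.
\end{proof}

\section{Disjoint Ancestral Lines}
\label{sec:several}

Fix $\bx=(x^1,\ldots,x^k)$ as in Section~\ref{sec:line}. Let $D=\bigcap_nD_n$ be the event
that these points lie in distinct components of $\Phi_\bx$.

\begin{lem}\label{lem:overlap}
For $i\ne j$,
\[
\e\bigl[\,|H(\Gamma^i)\cap H(\Gamma^j)|\,;D\bigr]\le1.
\]
\end{lem}

\begin{proof}
Suppose that $D$ holds, that $y\in H(\Gamma^i)\cap H(\Gamma^j)$, and that
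$\Phi_\bx\cup\{y\}$ is generic. In this enlarged configuration, the line of $x^i$ follows
$\Gamma^i$ up to the first point for which $y$ is cheaper than the old parent, and then
jumps to $y$. The same is true of $x^j$. The parts of the two lines before $y$ are disjoint.
So $y$ is the lowest common point of the two new lines.

For almost every $y$, the enlarged configuration is almost surely generic. By Fubini's
theorem, the expectation in the statement is at most
\[
\int\p\bigl[y\text{ is the lowest common point of the lines of $x^i$ and $x^j$ in }
\Phi_\bx\cup\{y\}\bigr]\,dy.
\]
By the Mecke formula, this is the mean number of points of $\Phi$ which are the lowest
common point of $\Gamma^i$ and $\Gamma^j$. There is at most one such point.
\end{proof}

Let $\tG=(\tG^1,\ldots,\tG^k)$ be a family of \emph{independent} paths, where $\tG^i$ has
the law of the ancestral line of $x^i$ in $\Phi\cup\{x^i\}$. Let $\Psi$ be a Poisson process
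of intensity one, independent of $\tG$. For a family $\gamma$ of paths, define
\[
V(\gamma)=\int\bigl(\#\{i:y\in H(\gamma^i)\}-1\bigr)^+dy.
\]
Let $w(\gamma)=e^{V(\gamma)}$ if $\gamma$ is admissible and $V(\gamma)<\infty$, and
$w(\gamma)=0$ otherwise.

\begin{prop}\label{prop:indep}
For all measurable $f\ge0$,
\[
\e[f(\Phi_\bx);D]=\e\bigl[w(\tG)\,f(\Xi(\tG,\Psi))\bigr].
\]
\end{prop}

\begin{proof}
For finite paths, $\sum_i|H(\gamma^i)|=|H(\gamma)|+V(\gamma)$. Apply Lemma~\ref{lem:fdd} once
to $\bx$ and once to each $x^i$. For all $n$ and all $T<\infty$, this gives
\begin{equation}\label{eq:trunc}
\e[f(\Phi_\bx);D_n,\ V(\Gamma_n)\le T]
=\e\bigl[w(\tG_n)\,f(\Xi(\tG_n,\Psi));\ V(\tG_n)\le T\bigr].
\end{equation}

Suppose first that $f$ is bounded and depends only on the points in a bounded set. By
Proposition~\ref{prop:height}, the heights of the paths $\tG^i$ tend to infinity. The points
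and the history added to a path after step $n$ are higher than its $n$-th point. Hence
$\Xi(\tG,\Psi)$ is locally finite, and $f(\Xi(\tG_n,\Psi))=f(\Xi(\tG,\Psi))$ for all large $n$.

A family is admissible if and only if all its truncations are. Moreover $V(\gamma_n)$
increases to $V(\gamma)$, and the weights in \eqref{eq:trunc} are at most $e^T$. By dominated
convergence,
\[
\e[f(\Phi_\bx);D,\ V(\Gamma)\le T]
=\e\bigl[w(\tG)\,f(\Xi(\tG,\Psi));\ V(\tG)\le T\bigr].
\]
A monotone class argument extends this to all $f\ge0$. Finally, by Lemma~\ref{lem:overlap},
\[
V(\Gamma)\le\sum_{i<j}|H(\Gamma^i)\cap H(\Gamma^j)|<\infty
\]
almost surely on $D$. Letting $T\to\infty$ concludes the proof.
\end{proof}

\section{Indistinguishability}
\label{sec:main}

\subsection{Main Results}

\begin{defi}
An \emph{invariant foil property} is a measurable set $\cA$ of pairs $(\phi,x)$, with $\phi$
generic and $x\in\phi$, such that $(\phi,x)\in\cA$ implies $(\phi+t,y+t)\in\cA$ for all
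$y\in L(\phi,x)$ and $t\in\R^d$.
\end{defi}

\begin{thm}[Indistinguishability]\label{thm:indist}
Let $d\ge2$ and let $F$ be a greedy point-shift, for instance that of the DSF. For every
invariant foil property $\cA$, either almost surely $(\Phi,x)\in\cA$ for all $x\in\Phi$, or
almost surely $(\Phi,x)\in\cA$ for no $x\in\Phi$.
\end{thm}

A translation invariant property of components is an invariant foil property, since each foil
lies within one component. Hence:

\begin{cor}
The components of a greedy point-shift on $\Phi$ are indistinguishable.
\end{cor}

\begin{defi}
An \emph{asymptotic property of $k$ foils} is a measurable set $\cA$ of pairs $(\phi,\bx)$, with
$\bx\in\phi^k$, satisfying the following condition. If $\phi$ and $\phi'$ are regular,
$\phi\sd\phi'$ is finite, and $L(\phi,x^i)\sd L(\phi',x'^{\,i})$ is finite for all $i\le k$,
then $(\phi,\bx)\in\cA$ if and only if $(\phi',\bx')\in\cA$.
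\end{defi}

No translation invariance is assumed in this definition.

\begin{thm}[Zero-one law]\label{thm:zeroone}
Let $d\ge2$, let $F$ be a greedy point-shift, and let $\cA$ be an asymptotic property of
$k\ge1$ foils. Consider the tuples $\bx\in\Phi^k$ whose points lie in distinct components.
Either almost surely $(\Phi,\bx)\in\cA$ for all such tuples, or almost surely
$(\Phi,\bx)\in\cA$ for none of them.
\end{thm}

Theorem~\ref{thm:zeroone} is proved first, since Theorem~\ref{thm:indist} uses its case $k=1$.

\begin{proof}[Proof of Theorem~\ref{thm:zeroone}]
Suppose that both alternatives fail. By the Mecke formula, Lemma~\ref{lem:null} and
Proposition~\ref{prop:regular}, there is a deterministic tuple $\bx$ such that $\Phi_\bx$ is
almost surely regular and
\[
\p[D,\ (\Phi_\bx,\bx)\in\cA]>0.
\]
There is also a tuple $\bx'$ with the same properties for the complement of $\cA$.

Let $G$ be the set of admissible families $\gamma$ of infinite paths started at $\bx$, with
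heights tending to infinity, such that
\[
\p[\Xi(\gamma,\Psi)\text{ is regular}]=1
\qquad\text{and}\qquad
\p[(\Xi(\gamma,\Psi),\bx)\in\cA]>0.
\]
By Proposition~\ref{prop:indep}, the first condition holds for almost every value of $\tG$ with
$w(\tG)>0$, and the second holds on a set of such values of positive probability. Thus
$\p[\tG\in G]>0$.

Fix $\gamma\in G$. The configuration $\Xi(\gamma,\Psi)$ has no point in $H(\gamma)$. Whenever
it is regular, the ancestral line of $x^i$ in it is therefore $\gamma^i$. Let $\Psi^r$ be
obtained by resampling $\Psi$ independently inside $B(0,r)$. Almost surely, $\Xi(\gamma,\Psi)$
and $\Xi(\gamma,\Psi^r)$ are regular, differ in finitely many points, and give each $x^i$ the
same ancestral line. By Lemma~\ref{lem:perturb}, the event $\{(\Xi(\gamma,\Psi),\bx)\in\cA\}$
is almost surely unchanged by the resampling. It is thus independent of $\Psi\cap B(0,r)$ for
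every $r$, and hence independent of itself. Consequently,
\begin{equation}\label{eq:G}
\p[(\Xi(\gamma,\Psi),\bx)\in\cA]=1,\qquad\gamma\in G.
\end{equation}
Define $\tG'$ and $G'$ in the same way from $\bx'$ and the complement of $\cA$. Then
$\p[\tG'\in G']>0$ and
\begin{equation}\label{eq:Gprime}
\p[(\Xi(\gamma',\Psi),\bx')\in\cA]=0,\qquad\gamma'\in G'.
\end{equation}

Couple $\tG$ and $\tG'$ by applying Proposition~\ref{prop:coupling} independently to the $k$
pairs $(x^i,x'^{\,i})$. The truncations $\tG_m$ and $\tG'_m$ are independent. Each of $G$ and
$G'$ can be approximated, under the corresponding marginal law, by events depending on finitely
many steps. Hence
\[
\p[\tG\in G,\ \tG'\in G']\longrightarrow\p[\tG\in G]\,\p[\tG'\in G']>0
\qquad\text{as }m\to\infty.
\]
So there exist $\gamma\in G$ and $\gamma'\in G'$ such that, for each $i$, the $n$-th points of
$\gamma^i$ and $\gamma'^{\,i}$ coincide for all large $n$.

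For this pair, $H(\gamma)\sd H(\gamma')$ is bounded. The configurations $\Xi(\gamma,\Psi)$ and
$\Xi(\gamma',\Psi)$, built from the same $\Psi$, are almost surely regular and differ in finitely
many points. By Lemma~\ref{lem:perturb}, the foil of $x^i$ in the first and the foil of
$x'^{\,i}$ in the second differ in finitely many points, for each $i$. Since $\cA$ is
asymptotic, this contradicts \eqref{eq:G} and \eqref{eq:Gprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indist}]
All expectations below concern functions evaluated at $(\Phi_0,0)$, where
$\Phi_0=\Phi\cup\{0\}$. This configuration is almost surely regular. Let $p=\e[\ind_\cA]$. By the
Mecke formula and translation invariance, it suffices to prove that $p\in\{0,1\}$.

Fix $\eta>0$. There are $r<\infty$ and a $[0,1]$-valued function $g(\phi,x)$, depending only on
$(\phi-x)\cap B(0,r)$, such that $\e|g-\ind_\cA|\le\eta$. For regular $\phi$, the sets
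$L_n(\phi,x)$ are finite. Let
\[
g_n(\phi,x)=\frac1{\#L_n(\phi,x)}\sum_{y\in L_n(\phi,x)}g(\phi,y),
\qquad \bar g=\limsup_{n\to\infty}g_n.
\]

Suppose that $(\phi,x)$ and $(\phi',x')$ satisfy the equivalent conditions of
Lemma~\ref{lem:perturb}. The sets $L_n(\phi,x)$ and $L_n(\phi',x')$ have cardinalities tending to
infinity, and they differ in a bounded number of points. Also, $g(\phi,y)=g(\phi',y)$ for all but
finitely many $y\in\phi\cap\phi'$. Hence $\bar g(\phi,x)=\bar g(\phi',x')$. Each set
$\{\bar g>s\}$ is therefore an asymptotic property of one foil. It is also translation invariant.
By Theorem~\ref{thm:zeroone} and the Mecke formula, $\bar g(\Phi_0,0)$ is almost surely equal to a
constant $a\in[0,1]$.

Let $\mathcal I_n$ be the $\sigma$-field of translation invariant sets of regular pairs $(\phi,x)$
which are stable when $x$ is replaced by a point of $L_n(\phi,x)$. These $\sigma$-fields decrease
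with $n$, and both $g_n$ and $\ind_\cA$ are $\mathcal I_n$-measurable. For $I\in\mathcal I_n$,
apply the mass transport principle \eqref{eq:mtp} to
\[
f(\phi,x,y)=\ind_I(\phi,x)\,\ind\{y\in L_n(\phi,x)\}\,\frac{g(\phi,y)}{\#L_n(\phi,x)}.
\]
This gives $\e[g_n\ind_I]=\e[g\ind_I]$, so $g_n=\e[g\mid\mathcal I_n]$. It follows that
$\e|g_n-\ind_\cA|\le\eta$ for all $n$. By the backward martingale theorem, $g_n$ converges almost
surely, and its limit is $a$. Therefore
\[
\min(p,1-p)\le(1-a)p+a(1-p)=\e|a-\ind_\cA|\le\eta.
\]
As $\eta$ is arbitrary, $p\in\{0,1\}$.
\end{proof}

\subsection{Consequences}

\begin{cor}
The following hold for every greedy point-shift on $\Phi$.
\begin{enumerate}
\item Let $g(\phi,x)$ be bounded, measurable and translation invariant. Almost surely, for all
$x\in\Phi$, the average of $g(\Phi,\cdot)$ over $L_n(\Phi,x)$ converges to $\e[g(\Phi_0,0)]$.
\item Almost surely, every foil contains a point with a child. The foils of each component are
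thus ordered like $\Z$.
\item For $q\ge2$, there is no measurable, translation invariant labelling
$\ell(\phi,x)\in\Z/q\Z$ such that, almost surely, $\ell(\Phi,F_\Phi(x))=\ell(\Phi,x)+1$ for all
$x\in\Phi$. In particular, the forest has no proper two-coloring which is a covariant function of
$\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
The averages in the first item form a backward martingale, as in the last proof. Their upper limit
is translation invariant and constant on foils, so it is deterministic by
Theorem~\ref{thm:indist}. It equals the mean of $g$ by dominated convergence.

Containing a point with a child is an invariant foil property, and the foil of $F_\Phi(x)$ has it.
This proves the second item. A labelling as in the third item would be almost surely constant on
each foil, and hence constant by Theorem~\ref{thm:indist}, which is impossible.
\end{proof}

The first item is the form taken here by a general consequence of indistinguishability noted in
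\cite{BK}. By \cite[Proposition 1.1]{BK}, Theorem~\ref{thm:indist} also implies that there is an
equivariant bijection between consecutive foils of the DSF.

\subsection{Comments and Examples}

For a fixed Borel set $E\subset\R^d$, having infinitely many points in $E$ is an asymptotic
property of one foil. It is not translation invariant in general. By Theorem~\ref{thm:zeroone},
almost surely all foils have it, or almost surely none does. An example with $k=2$ is the existence
of infinitely many pairs of points, one in each foil, at distance at most one.

For $d\le3$ the DSF is connected \cite{CT,GS}. The content of the two theorems is then that the
generations of a single tree cannot be told apart. For $d\ge4$ it has infinitely many components
\cite{GS}, so Theorem~\ref{thm:zeroone} is non-vacuous for every $k$.

The restriction to distinct components is needed in Theorem~\ref{thm:zeroone}. Indeed, equality of
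two foils is an asymptotic property which holds for some pairs of points and fails for others.
The assumption $d\ge2$ is also needed. On the line, the shift to the next point on the right is a
bijection. Its foils are singletons, and they are distinguished by the distance to the next point.

\section{Appendix}

\subsection{The Mecke Formula}

For all $m\ge1$ and all measurable $f\ge0$ (see \cite[Chapter 4]{LP}),
\begin{equation}\label{eq:mecke}
\e\sum_{\substack{y_1,\ldots,y_m\in\Phi\\ \text{distinct}}}f(\Phi,y_1,\ldots,y_m)
=\int\e\bigl[f(\Phi\cup\{y_1,\ldots,y_m\},y_1,\ldots,y_m)\bigr]\,dy_1\cdots dy_m.
\end{equation}

\begin{lem}\label{lem:null}
Let $\mathcal N$ be a measurable set of configurations with $\p[\Phi\in\mathcal N]=0$.
\begin{enumerate}
\item For almost every tuple $\bx$, one has $\p[\Phi_\bx\in\mathcal N]=0$. If $\mathcal N$ is
translation invariant, this holds for every single point.
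\item Almost surely, $\Phi\setminus J\notin\mathcal N$ for all finite $J\subset\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:mecke} to $\ind\{\phi\in\mathcal N\}$ for the first item, and to
$\ind\{\phi\setminus\{y_1,\ldots,y_m\}\in\mathcal N\}$ for the second. If $\mathcal N$ is
translation invariant, then $\p[\Phi\cup\{x\}\in\mathcal N]$ does not depend on $x$.
\end{proof}

\subsection{The Mass Transport Principle}

Let $f(\phi,x,y)\ge0$ be measurable and invariant under simultaneous translation of its three
arguments. Then
\begin{equation}\label{eq:mtp}
\e\sum_{y\in\Phi_0}f(\Phi_0,0,y)=\e\sum_{y\in\Phi_0}f(\Phi_0,y,0).
\end{equation}
The terms with $y=0$ agree. For the others, apply \eqref{eq:mecke}, translate by $-y$, and
replace $y$ by $-y$.

\begin{thebibliography}{99}

\bibitem{BB} F.~Baccelli and C.~Bordenave, \emph{The radial spanning tree of a Poisson point
process}, Ann. Appl. Probab. \textbf{17} (2007), 305--359.

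\bibitem{BH} F.~Baccelli and M.-O.~Haji-Mirsadeghi, \emph{Point-shift foliation of a point
process}, Electron. J. Probab. \textbf{23} (2018); arXiv:1601.03653.

\bibitem{BK} F.~Baccelli and A.~Khezeli, \emph{Indistinguishability in one-or-two-ended forests on
unimodular random graphs}, arXiv:2603.19717 (2026).

\bibitem{BKPS} I.~Benjamini, H.~Kesten, Y.~Peres and O.~Schramm, \emph{Geometry of the uniform
spanning forest: transitions in dimensions $4,8,12,\ldots$}, Ann. of Math. \textbf{160} (2004),
465--491.

\bibitem{BR} A.~G.~Bhatt and R.~Roy, \emph{On a random directed spanning tree}, Adv. in Appl.
Probab. \textbf{36} (2004), 19--42.

\bibitem{BM} N.~Bonichon and J.-F.~Marckert, \emph{Asymptotics of geometrical navigation on a
random set of points in the plane}, Adv. in Appl. Probab. \textbf{43} (2011), 899--942.

\bibitem{CSST} D.~Coupier, K.~Saha, A.~Sarkar and V.~C.~Tran, \emph{The 2d-directed spanning
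forest converges to the Brownian web}, Ann. Probab. \textbf{49} (2021), 435--484.

\bibitem{CT} D.~Coupier and V.~C.~Tran, \emph{The 2D-directed spanning forest is almost surely a
tree}, Random Structures Algorithms \textbf{42} (2013), 59--72.

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point
Processes, Vol.~II}, 2nd ed., Springer, 2008.

\bibitem{GS} T.~Garcia-Sanchez, \emph{The directed spanning forest: coalescence versus dimension},
arXiv:2507.13289 (2025).

\bibitem{HPPS} A.~E.~Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm, \emph{Poisson matching}, Ann.
Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 266--287.

\bibitem{Hu} T.~Hutchcroft, \emph{Indistinguishability of collections of trees in the uniform
spanning forest}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 917--927.

\bibitem{HN} T.~Hutchcroft and A.~Nachmias, \emph{Indistinguishability of trees in uniform
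spanning forests}, Probab. Theory Related Fields \textbf{168} (2017), 113--152.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University
Press, 2017.

\bibitem{Li} T.~Lindvall, \emph{Lectures on the Coupling Method}, Wiley, 1992.

\bibitem{LS} R.~Lyons and O.~Schramm, \emph{Indistinguishability of percolation clusters}, Ann.
Probab. \textbf{27} (1999), 1809--1836.

\bibitem{RSL} D.~J.~Rosenkrantz, R.~E.~Stearns and P.~M.~Lewis, \emph{An analysis of several
heuristics for the traveling salesman problem}, SIAM J. Comput. \textbf{6} (1977), 563--581.

\bibitem{Ti} \'A.~Tim\'ar, \emph{Indistinguishability of the components of random spanning
forests}, Ann. Probab. \textbf{46} (2018), 2221--2242.

\end{thebibliography}

\end{document}
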